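\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\spbp}{\sqrt{-1}\,\partial\bar{\partial}}
\numberwithin{equation}{section}

\begin{document}
\title{A note on explicit higher extremal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pingali's theorem that a certain minimal ruled surface carries a higher extremal K\"ahler metric whose top Chern form is not harmonic. The momentum profile of the metric is written down in closed form, in every K\"ahler class. Along the way we correct the formula for the top Chern form used in earlier work.
\end{abstract}
\maketitle

\section{Introduction}
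Calabi \cite{Cal} called a K\"ahler metric extremal when its scalar curvature has holomorphic gradient. Pingali \cite{Pin} proposed the analogous condition for the top Chern form. On a K\"ahler surface $(X,\omega)$ with curvature matrix $\Theta$, define a function $\lambda$ by
\begin{equation}\label{deflambda}
c_2(\omega)=\frac{1}{(2\pi)^2}\det(\ii\,\Theta)=\frac{\lambda}{2(2\pi)^2}\,\omega^2 .
\end{equation}
The metric is \emph{higher extremal} if $\nabla^{(1,0)}\lambda$ is holomorphic. It has \emph{higher constant scalar curvature} (is \emph{hcscK}) if $\lambda$ is constant. An obstruction to the latter condition had been found by Bando \cite{Ban}.

The main theorem of \cite{Pin} (Theorem 1.1 there) gives an example on a ruled surface whose extremal metrics were studied by T{\o}nnesen-Friedman \cite{TF}. It is the case $m=1$ of the following result.

\begin{theorem}\label{main}
Let $\Sigma$ be a compact Riemann surface of genus $2$, let $L$ be a holomorphic line bundle of degree $-1$ on it, and put $X=\mathbb P(L\oplus\mathcal O)$. Write $C$ for a fibre and $S_\infty$ for the section $\mathbb P(L\oplus\{0\})$, and likewise for their Poincar\'e duals. For every real $m>0$ the class $2\pi(C+mS_\infty)$ contains a K\"ahler metric with
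\[
\nabla^{(1,0)}\lambda=\frac{24}{m(m^2+6m+6)}\;w\frac{\del}{\del w},
\]
where $w\,\del/\del w$ is the holomorphic vector field on $X$ that generates scalar multiplication in $L$. In particular, this metric is higher extremal and is not hcscK.
\end{theorem}

The argument in \cite{Pin} applies a shooting method, with numerical estimates, to a nonlinear ODE for which no explicit solution is available. The existence statement for all $m>0$ is due to Sompurkar \cite{Som}, who analysed the same ODE further. We use the same ansatz as they do. The new ingredient is the identity
\[
\gamma\lambda=\Big(2\phi+\frac{\phi^2}{\gamma}\Big)''
\]
for the momentum profile $\phi(\gamma)$. It leaves only a quadratic equation to be solved.

\begin{remark}
This identity disagrees with the formula for $c_2(\omega)$ in \cite{Pin,Som}, where the curvature matrix is taken to be diagonal. That formula is incorrect, as Section \ref{compare} shows by testing it on the complex hyperbolic plane. Our profiles therefore solve a different equation from the one studied in those papers. The proof of Theorem \ref{main} uses none of their results and is contained in Section \ref{construction}.
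\end{remark}

\section{An explicit metric on the ruled surface}\label{construction}
The proof has three steps. We recall how a function $\phi$ on $[1,m+1]$ determines a metric on $X$, we compute $\lambda$ in terms of $\phi$, and we write down a $\phi$ that makes $\lambda$ affine. The first step is Calabi's ansatz \cite{Cal} in the form given by Hwang and Singer \cite{HS}; see also \cite[\S4.4]{Sz}. Computations of the curvature tensor for this ansatz are standard as well; see for instance \cite{YZ} when the base is a projective space. We include proofs of both.

Give $\Sigma$ the hyperbolic metric $\omega_\Sigma=-\spbp\ln(1-|z|^2)$, where $z$ is a uniformising disc coordinate, which may be centred at any point. Its Ricci form is $-2\omega_\Sigma$, so its area is $2\pi$. Hence $L$ has a Hermitian metric $h$ with curvature form $-\omega_\Sigma$. In a local holomorphic frame $\ln h+\ln(1-|z|^2)$ is harmonic, and we rescale the frame to make it zero. With $w$ the corresponding fibre coordinate, the logarithm of the squared norm on $L$ is
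\begin{equation}\label{defs}
s=\ln(h|w|^2)=\ln|w|^2-\ln(1-|z|^2).
\end{equation}
It is defined on the complement $X^\circ\subset X$ of the zero and infinity sections, where $\spbp s=\omega_\Sigma$. (We suppress pullbacks.)

A \emph{profile} is a smooth function $\phi$ on $[1,m+1]$, positive in the interior, with
\begin{equation}\label{bc}
\phi(1)=\phi(m+1)=0,\qquad \phi'(1)=1,\qquad \phi'(m+1)=-1.
\end{equation}
Given a profile, let $\gamma(s)$ be a nonconstant solution of $d\gamma/ds=\phi(\gamma)$. It is an increasing diffeomorphism from $\mathbb R$ onto $(1,m+1)$. Choose $F(s)$ with $dF/ds=\gamma$. Then
\begin{equation}\label{ansatz}
\omega=\spbp F(s)=\gamma\,\omega_\Sigma+\phi(\gamma)\,\ii\,\del s\wedge\delb s
\end{equation}
is a K\"ahler metric on $X^\circ$. Primes will always mean $d/d\gamma$.

\begin{lemma}\label{extend}
The form $\omega$ extends to a K\"ahler metric on $X$ in the class $2\pi(C+mS_\infty)$. The function $\gamma$ extends smoothly, and $\nabla^{(1,0)}\gamma=w\,\del/\del w$.
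\end{lemma}

\begin{proof}
By \eqref{bc}, $1/\phi-1/(\gamma-1)$ is smooth at $\gamma=1$. Integrating $ds=d\gamma/\phi$ shows that $r=e^s=h|w|^2$ is $\gamma-1$ times a smooth positive function of $\gamma$. By the inverse function theorem, $\gamma=1+ru(r)$ near $r=0$, with $u$ smooth and $u(0)>0$. Thus $F=s+U(r)$ for a primitive $U$ of $u$, and
\[
\omega=\omega_\Sigma+\spbp U(h|w|^2).
\]
This is smooth across $w=0$, where it equals the positive form $\omega_\Sigma+u(0)h\,\ii\,dw\wedge d\bar w$. At the other end take $r=e^{-s}=h^{-1}|\tilde w|^2$, with $\tilde w=1/w$. The same argument gives $\gamma=m+1-r\tilde u(r)$ with $\tilde u(0)>0$, and $\omega=(m+1)\omega_\Sigma+\spbp\tilde U(r)$ for a primitive $\tilde U$ of $\tilde u$. This is smooth and positive across $S_\infty$.

The periods are $\int_C\omega=2\pi\int_{\mathbb R}\phi\,ds=2\pi m$ and $\int_{S_\infty}\omega=2\pi(m+1)$. They identify the class, since $C$ and $S_\infty$ span $H^2(X,\mathbb R)$, with $C^2=0$ and $C\cdot S_\infty=S_\infty^2=1$. Finally, contracting \eqref{ansatz} with $w\,\del/\del w$ gives $\ii\,\phi\,\delb s=\ii\,\delb\gamma$, which is the last assertion.
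\end{proof}

\begin{lemma}\label{chern}
On $X^\circ$ the function $\lambda$ of \eqref{deflambda} satisfies
\begin{equation}\label{key}
\gamma\lambda=\Big(2\phi+\frac{\phi^2}{\gamma}\Big)''.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to compute at points with $z=0$. Use the coordinates $z_1=z$, $z_2=\log w$, and put $t=z_2+\bar z_2$. By \eqref{defs}, $s=t+|z|^2+\frac12|z|^4+O(|z|^6)$. So the K\"ahler potential is
\[
F(s)=F(t)+\gamma\,|z|^2+\tfrac12(\gamma+\phi)\,|z|^4+O(|z|^6),
\]
with $\gamma=\gamma(t)$ and $\phi=\phi(\gamma(t))$. Both $\del/\del z_2$ and $\del/\del\bar z_2$ act on these coefficients as $\phi\,d/d\gamma$. A derivative of the potential vanishes at $z=0$ unless it involves $z$ and $\bar z$ equally often. Hence at $z=0$ the metric is diagonal, with $F_{1\bar1}=\gamma$ and $F_{2\bar2}=\phi$, and the third derivatives $F_{ik\bar p}$ vanish except for
\[
F_{12\bar1}=F_{21\bar1}=\phi,\qquad F_{22\bar2}=\phi\phi'.
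\]
The usual formula for the curvature of a K\"ahler metric reads
\[
R_{i\bar jk\bar l}=-F_{i\bar jk\bar l}+\sum_p F_{ik\bar p}\,\overline{F_{jl\bar p}}\,/F_{p\bar p}.
\]
It gives
\[
R_{1\bar11\bar1}=-2(\gamma+\phi),\qquad
R_{1\bar12\bar2}=-\phi\phi'+\frac{\phi^2}{\gamma},\qquad
R_{2\bar22\bar2}=-\phi^2\phi''.
\]
The components $R_{2\bar21\bar1}$, $R_{1\bar22\bar1}$ and $R_{2\bar11\bar2}$ equal $R_{1\bar12\bar2}$, and all others vanish. In the unitary coframe $\theta_1=\sqrt\gamma\,dz_1$, $\theta_2=\sqrt\phi\,dz_2$ the three displayed components become
\[
a=-\frac{2(\gamma+\phi)}{\gamma^2},\qquad
b=-\frac1\gamma\Big(\phi'-\frac\phi\gamma\Big),\qquad
c=-\phi''.
\]
Writing $e_{kl}=\ii\,\theta_k\wedge\bar\theta_l$, we have
\begin{equation}\label{matrix}
\ii\,\Theta=\begin{pmatrix}a\,e_{11}+b\,e_{22}&b\,e_{21}\\ b\,e_{12}&b\,e_{11}+c\,e_{22}\end{pmatrix}.
\end{equation}
Since $e_{11}\wedge e_{22}=-e_{21}\wedge e_{12}=\omega^2/2$, taking the determinant yields $\lambda=ac+2b^2$. Therefore
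\[
\gamma\lambda=2\phi''+\frac{2\phi\phi''}{\gamma}+\frac2\gamma\Big(\phi'-\frac\phi\gamma\Big)^2,
\]
and the last two terms add up to $(\phi^2/\gamma)''$.
\end{proof}

As for extremal metrics \cite{Cal,TF}, the problem now comes down to choosing a quartic polynomial.

\begin{proof}[Proof of Theorem \ref{main}]
Put $q=(\gamma-1)(m+1-\gamma)$ and $N=m^2+6m+6$, and define
\begin{equation}\label{solution}
P=\frac2m\Big(q+\frac{q^2}{N}\Big),\qquad \phi=\sqrt{\gamma^2+\gamma P}-\gamma .
\end{equation}
Like $q$, the polynomial $P$ is positive on $(1,m+1)$ and zero at the endpoints. So $\phi$ is smooth on $[1,m+1]$ and has the same two properties. By construction $2\phi+\phi^2/\gamma=P$. Differentiating this at the endpoints gives $\phi'=P'/2=q'/m$ there, which is $1$ at $\gamma=1$ and $-1$ at $\gamma=m+1$. Thus $\phi$ is a profile, and Lemma \ref{extend} provides a K\"ahler metric in $2\pi(C+mS_\infty)$.

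Up to terms of degree at most one, $q$ is $-\gamma^2$ and $q^2$ is $\gamma^4-2(m+2)\gamma^3+N\gamma^2$. The quadratic terms in $P$ therefore cancel, and Lemma \ref{chern} gives
\[
\lambda=\frac{P''}{\gamma}=\frac{24}{mN}\,(\gamma-m-2)
\]
on $X^\circ$, hence on $X$ by continuity. Since $\nabla^{(1,0)}\gamma=w\,\del/\del w$, the theorem follows.
\end{proof}

In the class $2\pi(C+S_\infty)$ considered in \cite{Pin}, we get $\lambda=\frac{24}{13}(\gamma-3)$ with $1\le\gamma\le2$.

\begin{remark}
The choice \eqref{solution} is forced. For any profile, $\nabla^{(1,0)}\lambda=\lambda'\,w\,\del/\del w$ is holomorphic only if the real function $\lambda'$ is constant. By \eqref{key}, $2\phi+\phi^2/\gamma$ is then a polynomial of degree at most four with no quadratic term. By \eqref{bc} it differs from $2q/m$ by a constant multiple of $q^2$, so it equals $P$. In particular no profile gives an hcscK metric, as is also asserted in \cite{Pin}.
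\end{remark}

\begin{remark}
The proof also covers the other ruled surfaces considered in \cite{Som}, where $\Sigma$ has genus $g\ge2$ and $\deg L\neq0$. Replacing $L$ by its dual if necessary, assume $\deg L<0$, and put $\kappa=(2-2g)/\deg L>0$. Scale $\omega_\Sigma$ to have Ricci form $-\kappa\omega_\Sigma$, so that \eqref{defs} becomes $s=\ln|w|^2-\frac2\kappa\ln(1-\frac\kappa2|z|^2)$. The only curvature component that changes is $R_{1\bar11\bar1}=-(\kappa\gamma+2\phi)$, whence $\gamma\lambda=(\kappa\phi+\phi^2/\gamma)''$. The required profile is the nonnegative root of $\kappa\phi+\phi^2/\gamma=\kappa P/2$.
\end{remark}

\section{Comparison with the earlier curvature formula}\label{compare}
With the same meaning of $\gamma$, $\phi$ and $\lambda$, the formula in \cite[\S2]{Pin} and \cite[\S2.2]{Som} (we refer to the arXiv versions) is equivalent to
\begin{equation}\label{old}
\gamma\lambda=\Big(2\phi'+\frac{\phi\phi'}{\gamma}\Big)'.
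\end{equation}
It is obtained from the diagonal matrix with entries $-\spbp\ln\gamma-2\omega_\Sigma$ and $-\spbp\ln\phi$. These are the curvature forms of $TX/V$ and $V$ with their induced metrics, where $V$ is the vertical tangent bundle. The curvature of $TX$ also involves the second fundamental form of $V$, which is nonzero. Omitting it preserves the trace of the curvature matrix but changes the determinant. The off-diagonal entries in \eqref{matrix} are in fact forced by the K\"ahler symmetry $R_{1\bar22\bar1}=R_{1\bar12\bar2}$.

Both \eqref{key} and \eqref{old} come from local calculations, so they can be tested on a known metric. For $s<0$ take
\[
F=s-\ln(1-e^s)=\ln|w|^2-\ln(1-|z|^2-|w|^2).
\]
Then $\gamma=1/(1-e^s)$, $\phi=\gamma(\gamma-1)$, and $\omega$ is the complex hyperbolic metric on the unit ball. This metric is homogeneous, so $\lambda$ must be constant. More precisely, its Ricci form is $-3\omega$ and $c_1^2=3c_2$, so $\lambda=6$. Formula \eqref{key} gives $\lambda=(\gamma^3-\gamma)''/\gamma=6$, whereas \eqref{old} gives the nonconstant function $4+1/\gamma$.

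Thus the ODE solved in \cite{Pin,Som} is not the higher extremal equation. Theorem \ref{main} shows that the existence statement made there is nevertheless true.

\end{document}
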